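\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\A{{\mathbb A}}\def\F{{\mathbb F}}
\def\sG{{\mathsf G}}\def\sN{{\mathsf N}}\def\sB{{\mathsf B}}\def\sZ{{\mathsf Z}}
\def\sm{{\mathsf m}}\def\sn{{\mathsf n}}\def\sd{{\mathsf d}}\def\st{{\mathsf t}}
\def\sv{{\mathsf v}}\def\sr{{\mathsf r}}\def\xa{{\mathsf a}}\def\xb{{\mathsf b}}
\def\fo{{\mathfrak o}}\def\ft{{\mathfrak t}}
\def\cM{{\mathcal M}}\def\cE{{\mathcal E}}\def\cL{{\mathcal L}}\def\cB{{\mathcal B}}
\def\bK{{\mathbf K}}\def\fin{{\mathbf f}}
\def\GL{{\mathbf{GL}}}\def\SU{{\mathbf{SU}}}\def\SO{{\mathbf{SO}}}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}\def\Cl{{\rm Cl}}\def\bsl{\backslash}
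\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[The spectral average of Rankin--Selberg integrals]{A short computation of the spectral average of Rankin--Selberg integrals on $\mathbf{GSp}(2)$ for square-free levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11F46, secondary 11F67}

\begin{document}

\begin{abstract}
Kuga and Tsuzuki evaluated the average of Piatetski-Shapiro's Rankin--Selberg integral times the Bessel period over vector-valued Siegel cusp forms of square-free level. We give a short proof of their formula and correct some of its constants. All local periods at the level come from one lemma on Lagrangian planes over a finite field.
\end{abstract}
\maketitle

\section{Introduction}
The spinor $L$-function of a Siegel cusp form of degree $2$ has an integral representation, found by Andrianov \cite{And} and made adelic by Piatetski-Shapiro \cite{PS}, which unfolds to the Bessel period. Sugano \cite{Su} computed the local integrals for spherical vectors, and Pitale and Schmidt \cite{PiSc} studied the Bessel functions of level $\Gamma_0(p)$. Averages over cusp forms weighted by Bessel periods appear in \cite{KST} and \cite{DPSS}. As the spectral side of their relative trace formula \cite{KT2}, Kuga and Tsuzuki \cite{KT} considered an average which, in scalar weight, has the shape
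\begin{equation}\label{intro}
\frac1{[\mathbf{Sp}_2(\Z):\Gamma_0(N)]}\sum_{\varphi}\langle\cE(s),\overline\varphi\rangle\,B^\Lambda(\varphi).
\end{equation}
Here $\varphi$ runs over an orthonormal basis of cusp forms of square-free level $N$, $\cE(s)$ is an Eisenstein series attached to an imaginary quadratic field $E$ and two characters $\Lambda,\mu$, and $B^\Lambda$ is the Bessel period. Their main theorem \cite[Theorem 5.2]{KT} evaluates \eqref{intro}, for vector-valued forms and with a Hecke operator inserted. Each cuspidal representation $\pi$ contributes a product of
\begin{itemize}
\item the twisted spinor $L$-value $\widehat L(s+\frac12,\pi,\mu)$,
\item the squared modulus of a sum of Fourier coefficients of its newform,
\item an explicit local factor for each prime $p\mid N$.
\end{itemize}
We reprove this as Theorem \ref{main}, for all the weights, levels and characters allowed in \cite{KT}. The statement is not literally the printed one, because a few constants there need correction; \S\ref{compare} lists the differences. References to \cite{KT} are to the arXiv version of July 2024.

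The difficulty lies at the primes $p\mid N$, which \cite[\S\S6.5--6.9]{KT} treats type by type. For oldforms, that proof uses the local functional equation, the explicit formula of Bump, Friedberg and Furusawa, the matrices of two Hecke operators on spaces of dimension $4$ and $3$, and computer algebra. For newforms it uses the recursions and test vector theorems of \cite{PiSc}. We need none of these. By counting Lagrangian planes in $\F_p^4$, we write the Hecke operator $T_p$ in terms of the Atkin--Lehner involution and two projections of rank at most one (Lemma \ref{key}). Up to that involution, the Bessel functional factors through one of the projections. For newforms, the zeta integral is then a sum of two geometric series. For oldforms, the sum over a basis has a single term, which reduces to the unramified integral. The local results we do quote, all of them also used in \cite{KT}, are stated in \S\ref{facts}. Beyond them we use only basic facts on unramified representations.

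The idea behind Lemma \ref{key} has precedents. Brubaker, Bump and Friedberg \cite{BBF} found that a Bessel functional on Iwahori-fixed vectors transforms by a character of the finite Hecke algebra; see also Chan and Savin \cite{CS}. Parts (ii) and (iii) of the lemma are a version of this for $\Gamma_0(p)$, which we prove directly. The count in part (i) is the classical one showing that a generalized quadrangle gives a strongly regular graph. Our contribution is to apply these facts to the zeta integrals. The global argument and the test data follow \cite{PS} and \cite{KT}.

Notation is fixed in \S2, and the integral is unfolded in \S3. In \S4 we treat Fourier coefficients and the real place. In \S5 we state the theorem and deduce it from a local formula, which is proved in \S6.

\section{Preliminaries}
Let $\sG=\mathbf{GSp}_2$ be the similitude group of $w=\mat0{1_2}{-1_2}0$, with multiplier $\nu$ and center $\sZ$. Put
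\[
\sm(A,c)=\mat A00{c\,{}^tA^{-1}},\qquad \sd(a)=\sm(a1_2,a),\qquad \sn(X)=\mat{1_2}X0{1_2}\quad(X={}^tX),
\]
and let $\sN$ be the group of all $\sn(X)$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$, and set $\psi_S(\sn(X))=\psi(\tr SX)$. We write $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and $\zeta_n(s)=\prod_{p\mid n}(1-p^{-s})^{-1}$.

\subsection{The subgroup $\sG^\#$}
Let $E\subset\C$ be a quadratic field of discriminant $D<0$ with $w_D$ roots of unity. Put $\delta=\sqrt{|D|}/2$ and write $\fo_E=\Z+\Z\theta$ with $\theta=t/2-i\delta$. The norm form of $\fo_E$ has matrix
\[
T=\mat1{t/2}{t/2}{\theta\bar\theta}={}^tA_\theta A_\theta,\qquad A_\theta=\mat1{t/2}0{-\delta}.
\]
Set $T^\dagger=(\det T)T^{-1}$, so that $\tr(TT^\dagger)=-D/2$. Let $I(\tau)$ be the matrix of multiplication by $\tau$ in the basis $1,\theta$.

Let $\sG^\#(R)=\{h\in\GL_2(\fo_E\otimes R)\mid\det h\in R^\times\}$. The columns ${}^t(1,0)$, ${}^t(\theta,0)$, ${}^t(0,-\bar\theta)$, ${}^t(0,1)$ form a symplectic basis of $\fo_E^2$ for $\tr_{E/\Q}(-\det(x,y)/2i\delta)$, and we use it to regard $\sG^\#$ as a subgroup of $\sG$. Its upper triangular subgroup $\sB^\#$ consists of the products $n\,\st(\tau)\sd(a)$, where
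\[
n\in\sN^\#=\{\sn(X)\mid\tr TX=0\},\qquad \st(\tau)=\mat\tau00{\bar\tau}=\sm(I(\tau),\tau\bar\tau),\qquad \sd(a)=\mat a001 .
\]

\subsection{Compact subgroups}
Let $\bK_0(N)\subset\sG(\widehat\Z)$ and $K_0(p)\subset\sG(\Z_p)$ be the groups of matrices whose lower left block is divisible by $N$ and by $p$. For $A+iB\in\mathbf U(2)$ put $k_\infty(A+iB)=\mat AB{-B}A$. Set $\bK^\#=\SU(2)\times\sG^\#(\widehat\Z)$.

The matrix $b_\R=\sm(A_\theta,\delta)^{-1}$ changes the basis above to ${}^t(1,0)$, ${}^t(i,0)$, ${}^t(0,-i)$, ${}^t(0,-1)$. Hence, for $k\in\SU(2)$ with first column ${}^t(a'+ia'',b'+ib'')$,
\begin{equation}\label{uk}
b_\R^{-1}kb_\R=k_\infty(u(k)),\qquad u(k)=\mat{a'+ib''}{-a''+ib'}{a''+ib'}{a'-ib''}.
\end{equation}
The map $u$ is an automorphism of $\SU(2)$ taking the diagonal torus to $\SO(2)$.

\subsection{Weights, levels and characters}\label{assume}
Fix integers $l_1\ge l_2\ge3$ of the same parity, and put
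\[
\lambda=(l_1,l_2),\qquad \kappa=(l_1+l_2)/2,\qquad m=(l_1-l_2)/2.
\]
Let $N,M,\cM$ be pairwise coprime positive integers whose prime factors are inert in $E$, with $N$ square-free and $M$ odd.

Let $\mu$ be a character of $\A^\times/\Q^\times\R_{>0}$ of conductor $M$, and put $\mu_E(\tau)=\mu(\tau\bar\tau)$. The associated Dirichlet character is $\tilde\mu(n)=\prod_{p\mid M}\mu_p(n)^{-1}$, so that $\tilde\mu(p)=\mu_p(p)$ for $p\nmid M$. Its Gauss sum is $G(\tilde\mu)=\sum_{n\in(\Z/M\Z)^\times}\tilde\mu(n)e^{2\pi in/M}$.

Let $\Lambda$ be a character of conductor $\cM\fo_E$ of the finite group
\[
\Cl=\A_E^\times/\A^\times E^\times\C^\times\{\tau\in\widehat\fo_E^\times\mid\tau\equiv1\bmod\cM\}.
\]
Then $\Lambda(\bar\tau)=\Lambda(\tau)^{-1}$, and $\Lambda_p=1$ for $p\mid NM$.

\subsection{Haar measures}
The groups $\Z_p^\times$, $\fo_{E,p}^\times$, the factors of $\bK^\#$, and the adelic quotients of $\sN$ and $\sN^\#$ have volume $1$. On $\R^\times$ and $\C^\times$ we use $dx/|x|$ and $dx\,dy/(x^2+y^2)$. The compact group $[E^\times]=\A_E^\times/\A^\times E^\times$ gets the measure $d\tau$ of mass $\#\Cl/w_D$. On $\sZ(\A)\bsl\sG^\#(\A)$ we use
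\[
dh=\delta\,|a|^{-2}\,dn\,d\tau\,d^\times a\,dk,\qquad h=n\,\st(\tau)\sd(a)k,\quad k\in\bK^\#.
\]
The Haar measure on $\sZ(\A)\bsl\sG(\A)$ is arbitrary.

\section{The Eisenstein series and the unfolded integral}

\subsection{The Eisenstein series}
If $p^r\parallel M\cM$ with $r\ge1$, let $\phi_p$ be the characteristic function of $p^r\fo_{E,p}\times(1+p^r\fo_{E,p})$. At the other primes let it be that of $\fo_{E,p}^2$. Put $H(x,y)=\sum_j\binom mj^2(-|x|^2)^j|y|^{2m-2j}$ and
\[
\phi_\infty(x,y)=(-1)^{l_2}\frac{2(2m+1)}{\pi|D|^{m/2}}\,H(x,y)\exp\Bigl(-\tfrac{2\pi}{\sqrt{|D|}}(|x|^2+|y|^2)\Bigr).
\]
Define $f=\prod_{p\le\infty}f_p$ by
\[
f_p(h)=\mu_p(\det h)|\det h|_p^{s+1}\int_{E_p^\times}\phi_p((0,\bar\tau)h)\,(\Lambda\mu_E)_p(\tau)\,|\tau\bar\tau|_p^{s+1}\,d^\times\tau .
\]
A change of variable gives
\begin{equation}\label{flaw}
f(n\,\st(\tau)\sd(a)h)=\Lambda(\tau)^{-1}\mu(a)|a|^{s+1}f(h).
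\end{equation}
The series $\cE(s;h)=\sum_{\gamma\in\sB^\#(\Q)\bsl\sG^\#(\Q)}f(\gamma h)$ converges for $\Re s>1$ and continues meromorphically, with moderate growth in $h$ \cite[\S19]{J}.

\subsection{Unfolding}
For a cusp form $\Phi$ on $\sZ(\A)\sG(\Q)\bsl\sG(\A)$ and a rational symmetric matrix $S$, put
\[
\langle\cE(s),\Phi\rangle=\int_{\sZ(\A)\sG^\#(\Q)\bsl\sG^\#(\A)}\cE(s;h)\Phi(h)\,dh,\qquad
\Phi_S(g)=\int_{\sN(\Q)\bsl\sN(\A)}\Phi(ng)\psi_S(n)^{-1}dn.
\]
Left invariance under $\sG(\Q)$ gives
\begin{equation}\label{move}
\Phi_S(\sm(\gamma,c)g)=\Phi_{c^{-1}\,{}^t\gamma S\gamma}(g),\qquad\gamma\in\GL_2(\Q),\ c\in\Q^\times.
\end{equation}
The Bessel period and its companion for $-T$ are
\[
B^\Lambda(\Phi;g)=\int_{[E^\times]}\Phi_T(\st(\tau)g)\Lambda(\tau)^{-1}d\tau,\qquad
W(\Phi;g)=\int_{[E^\times]}\Phi_{-T}(\st(\tau)g)\Lambda(\tau)^{-1}d\tau .
\]
Thus $W(\overline\Phi;g)=\overline{B^{\Lambda^{-1}}(\Phi;g)}$.

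\begin{lem}[Piatetski-Shapiro]\label{unfold}
For $\Re s>2$,
\[
\langle\cE(s),\Phi\rangle=\delta\int_{\bK^\#}\int_{\A^\times}f(k)\,W(\Phi;\sd(a)k)\,\mu(a)|a|^{s-1}\,d^\times a\,dk .
\]
\end{lem}
\begin{proof}
Unfold to $\sZ(\A)\sB^\#(\Q)\bsl\sG^\#(\A)$ and use \eqref{flaw}. The characters $\psi_S$ trivial on $\sN^\#(\A)$ are those with $S\in\Q T$, and $\Phi_0=0$. By \eqref{move}, therefore,
\[
\int_{\sN^\#(\Q)\bsl\sN^\#(\A)}\Phi(ng)\,dn=\sum_{c\in\Q^\times}\Phi_{-T}(\sd(c)g).
\]
Combine this sum with the integral over $\Q^\times\bsl\A^\times$. The result converges absolutely: $\Phi_{-T}(\st(\tau)\sd(a)k)$ is bounded, decays rapidly as $|a_\infty|\to\infty$, and vanishes for $a_\fin$ outside a compact subset of $\A_\fin$.
\end{proof}

\section{Siegel cusp forms and Fourier coefficients}
Let $\varrho$ be the representation $\varrho(g)F(X,Y)=(\det g)^{l_2}F((X,Y)g)$ of $\GL_2(\C)$ on the space $V_\varrho$ of binary forms of degree $2m$. Fix a $\mathbf U(2)$-invariant inner product. The $\SO(2)$-fixed line is spanned by $\sv=(X^2+Y^2)^m$.

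Let $S_\varrho(N)$ be the space of holomorphic cusp forms $\varphi:\sZ(\A)\sG(\Q)\bsl\sG(\A)/\bK_0(N)\to V_\varrho$ of weight $\varrho$, with norm $\|\varphi\|^2=\int(\varphi(g)\mid\varphi(g))\,dg$. Write $\varphi^\sv(g)=(\varphi(g)\mid\sv)$. We have $\varphi(gk_\infty(u))=\varrho(\bar u)^{-1}\varphi(g)$. For $g_\infty=\mat**{g_1}{g_2}$ with $\nu(g_\infty)>0$, the Fourier expansion reads
\begin{equation}\label{fourier}
\varphi_S(g_\infty g_\fin)=\nu(g_\infty)^\kappa\,e^{2\pi i\tr(S\,g_\infty\langle i1_2\rangle)}\,\varrho(ig_1+g_2)^{-1}a_\varphi(S;g_\fin),
\end{equation}
where $a_\varphi(S;g_\fin)=0$ unless $S$ is positive definite.

\subsection{The Bessel period and its sign}
For $p^r\parallel\cM$ with $r\ge0$ put $b_p^0=\sm(\diag(1,p^r),1)$, and let $b^0=b_\R\prod_pb_p^0\in\sG(\A)$.

\begin{lem}\label{bessel}
Let $\varphi\in S_\varrho(N)$, $g\in\sG(\A_\fin)$ and $\chi=\Lambda^{\pm1}$.
\begin{itemize}
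\item[(i)] We have $B^\chi(\varphi;b_\R g)\in\C\sv$. For $k\in\SU(2)$ and real $a>0$,
\[
B^\chi(\varphi;\sd(a)kb_\R g)=a^\kappa e^{-2\pi\sqrt{|D|}(a-1)}\varrho(\overline{u(k)})^{-1}B^\chi(\varphi;b_\R g).
\]
For $a<0$ the left side is zero.
\item[(ii)] $B^{\Lambda^{-1}}(\varphi;b^0)=(-1)^{l_2}B^\Lambda(\varphi;b^0)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For $\tau\in\C^\times$ and $a>0$ we have $\st(\tau)\sd(a)b_\R\langle i1_2\rangle=ia\delta T^{-1}$. The formula follows from \eqref{uk} and \eqref{fourier}. Taking $a=1$ and $k$ diagonal shows that $B^\chi(\varphi;b_\R g)$ is fixed by $\SO(2)$. For $a<0$, apply \eqref{move} with $\sd(-1)$ and use $a_\varphi(-T;\cdot)=0$.

(ii) The matrix $\mat1t0{-1}$ represents conjugation on $\fo_E$, so it preserves $T$. The element $\sigma=\sm(\mat1t0{-1},1)\in\sG(\Q)$ satisfies $\sigma\st(\tau)=\st(\bar\tau)\sigma$. Hence \eqref{move} gives
\begin{equation}\label{conj}
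B^{\Lambda^{-1}}(\Phi;g')=B^\Lambda(\Phi;\sigma g')
\end{equation}
for all cusp forms $\Phi$ and $g'\in\sG(\A)$. Now $(b^0)^{-1}\sigma b^0\in k_\infty(\diag(1,-1))\bK_0(N)$, and $\varrho(\diag(1,-1))\sv=(-1)^{l_2}\sv$.
\end{proof}

As in \cite[\S4]{KT}, define the number $R(\varphi,E,\Lambda)$ by
\begin{equation}\label{defR}
B^\Lambda(\varphi;b^0)=w_D^{-1}e^{-2\pi\sqrt{|D|}}R(\varphi,E,\Lambda)\,\sv .
\end{equation}
It is a finite sum of classical Fourier coefficients. Indeed, for a finite idele $\tau$ write $I(\tau)\diag(1,\cM)\in\gamma\GL_2(\widehat\Z)$ with $\gamma$ rational and $c=\det\gamma/\cM>0$. Put $T_\tau=c^{-1}\,{}^t\gamma T\gamma$ and $g_\tau=(c\delta)^{-1/2}A_\theta\gamma$. Then \eqref{move} and \eqref{fourier} give
\[
R(\varphi,E,\Lambda)\,(\sv\mid\sv)=\sum_{\tau\in\Cl}\Lambda(\tau)^{-1}\bigl(\varrho({}^tg_\tau)^{-1}a_\varphi(T_\tau;1)\bigm|\sv\bigr).
\]
In scalar weight $l$ this says $R(\varphi,E,\Lambda)=(-\cM)^{-l}\sum_\tau\Lambda(\tau)^{-1}a_\varphi(T_\tau;1)$.

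\subsection{Local Bessel models}\label{facts}
Let $\pi_p$ be an irreducible admissible unitary representation of $\sG(\Q_p)/\sZ(\Q_p)$. We write $gv$ for $\pi_p(g)v$. A \emph{Bessel functional} is a linear form $\ell$ with
\[
\ell(n\,\st(\tau)v)=\psi_T(n)^{-1}\Lambda_p(\tau)\ell(v),\qquad n\in\sN(\Q_p),\ \tau\in E_p^\times .
\]
Given $\ell$, put
\[
\Psi(v)=\int_{\Q_p^\times}\ell(\sd(a)v)\mu_p(a)|a|_p^{s-1}d^\times a,\qquad Z_p(v)=\int_{\sG^\#(\Z_p)}f_p(k)\Psi(kv)\,dk .
\]
On $\pi_p^{K_0(p)}$ we have the Hecke operator $T_p=\sum_{X\bmod p}\sn(X)\sd(p)$ and the Atkin--Lehner involution $\eta_p=\mat0{-1_2}{p1_2}0$.

Let $L(s,\pi_p,\mu_p)$ be the twisted spinor factor of \cite[Table A.8]{RS}. If $\pi_p$ is spherical with Satake parameters $\alpha^{\pm1},\beta^{\pm1}$, this factor is $1$ for ramified $\mu_p$, and otherwise it is $\prod_{\gamma=\alpha^{\pm1},\beta^{\pm1}}(1-\gamma\mu_p(p)p^{-s})^{-1}$. The standard factor is $L(s,\pi_p,{\rm Std})=\zeta_p(s)\prod_{\pm,\pm}(1-\alpha^{\pm1}\beta^{\pm1}p^{-s})^{-1}$.

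We quote the following results.
\begin{itemize}
\item[(F1)] A Bessel functional is unique up to a scalar \cite{NPS,PT}. Also $\overline{\pi_p}\cong\pi_p^\vee\cong\pi_p$ \cite[Proposition 2.3]{TB}.
\item[(F2)] (The unramified computation \cite[Proposition 2-5, Theorem 2-1]{Su}.) If $\xi\ne0$ is a spherical vector and $\ell\ne0$, then $\ell(b_p^0\xi)\ne0$. If moreover $\mu_p$ is unramified, then
\[
\Psi(b_p^0\xi)=\frac{L(s+\frac12,\pi_p,\mu_p)}{L_p(s+1,\Lambda\mu_E)}\,\ell(b_p^0\xi).
\]
\item[(F3)] (The classification \cite[Tables 1--4]{PiSc}, \cite[Tables A.2, A.8]{RS}.) Let $p\mid N$. Suppose that $\pi_p$ is not spherical, $\pi_p^{K_0(p)}\ne0$ and $\ell\ne0$. Then $\pi_p$ has type VIb or IIIa. In type VIb, $\pi_p^{K_0(p)}$ is a line on which $T_p=p\gamma$ with $\gamma=\pm1$. In type IIIa, it is a plane on which $T_p$ has distinct eigenvalues $p\gamma^{\pm1}$. In both cases
\[
L(s,\pi_p,\mu_p)=\prod_\pm(1-\gamma^{\pm1}\mu_p(p)p^{-s-1/2})^{-1}.
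\]
\end{itemize}

\subsection{Automorphic representations}
Decompose $S_\varrho(N)=\bigoplus_\pi S_\pi$ orthogonally, where $S_\pi$ consists of the forms whose components lie in the irreducible cuspidal representation $\pi=\bigotimes\pi_p$. Up to scaling the norm, $S_\pi$ is isometric to $(\bigotimes_{p<\infty}\pi_p)^{\bK_0(N)}$. Let $\Pi$ be the set of those $\pi$ on which $B^\Lambda$ is not identically zero.

For $\pi\in\Pi$, the period $W$ is nonzero on $\overline\pi$ by \eqref{conj}, so each $\pi_p\cong\overline{\pi_p}$ has a nonzero Bessel functional. Choose a unit vector $\xi_p\in\pi_p$, spherical if $\pi_p$ is spherical, and otherwise a $T_p$-eigenvector in $\pi_p^{K_0(p)}$. The \emph{newform} $\varphi_\pi^0\in S_\pi$ corresponds to $\bigotimes\xi_p$. Put
\[
L_\infty(s)=\Gamma_\C(s+m+\tfrac12)\Gamma_\C(s+\kappa-\tfrac32),\qquad \widehat L(s,\pi,\mu)=L_\infty(s)\prod_{p<\infty}L(s,\pi_p,\mu_p).
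\]

\subsection{The gamma factor}
\begin{lem}\label{arch}
Let $\varphi\in S_\varrho(N)$, $\Phi=\overline{\varphi^\sv}$ and $g\in\sG(\A_\fin)$. Then
\begin{multline*}
\delta\int_{\SU(2)}\int_{\R^\times}f_\infty(k)W(\Phi;\sd(a)kb_\R g)\mu_\infty(a)|a|^{s-1}d^\times a\,dk\\
=\tfrac14(-1)^{l_2}|D|^{(3-\kappa)/2}e^{2\pi\sqrt{|D|}}L_\infty(s+\tfrac12)\,W(\Phi;b_\R g).
\end{multline*}
\end{lem}
\begin{proof}
By Lemma \ref{bessel}(i), only $a>0$ contributes, and
\[
W(\Phi;\sd(a)kb_\R g)=a^\kappa e^{-2\pi\sqrt{|D|}(a-1)}\omega(k)W(\Phi;b_\R g).
\]
Here $\omega$ is the matrix coefficient of a unit vector of weight zero in the irreducible representation of $\SU(2)$ of dimension $2m+1$. So $\omega(k)$ is the coefficient of $(XY)^m$ in $\varrho(k)(XY)^m$, which is $H((0,1)k)$. By Schur orthogonality, $\int\omega^2\,dk=(2m+1)^{-1}$. Polar coordinates give
\[
f_\infty(k)=(-1)^{l_2}(2m+1)|D|^{(s+1)/2}\Gamma_\C(s+m+1)\,\omega(k).
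\]
Finally, $\int_0^\infty a^{s+\kappa-1}e^{-2\pi\sqrt{|D|}a}d^\times a=\frac12|D|^{-(s+\kappa-1)/2}\Gamma_\C(s+\kappa-1)$.
\end{proof}

\section{The spectral average}
Define $b\in\sG(\A)$ by $b_\infty=b_\R$ and
\[
b_p=\eta_p\quad(p\mid N),\qquad b_p=\sn(T^\dagger)\sd(p^r)\quad(p^r\parallel M,\ r\ge1),\qquad b_p=b_p^0\quad(p\nmid NM).
\]
Let $S$ be a finite set of primes not dividing $N$, and let $f_S$ lie in the spherical Hecke algebra of $\prod_{p\in S}\sG(\Q_p)$. Write $\widehat{f_S}(\pi_S)$ for its eigenvalue on $\bigotimes_{p\in S}\xi_p$. With $\sr$ denoting right translation and $\cB$ an orthonormal basis of $S_\varrho(N)$, set
\[
\mathbb I^{(s)}(\lambda,N,f_S)=\frac1{[\bK_0(1):\bK_0(N)]}\sum_{\varphi\in\cB}\bigl\langle\cE(s),\sr(b)\sr(f_S)\overline{\varphi^\sv}\bigr\rangle\,B^\Lambda(\varphi^\sv;b^0).
\]
This does not depend on $\cB$.

\subsection{Evaluation of the average}
For $\pi\in\Pi$ and $p\mid N$, put $\ft_s(\pi_p,\mu_p)=1$ in type VIb and $\ft_s(\pi_p,\mu_p)=2$ in type IIIa. For spherical $\pi_p$ put
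\begin{multline}\label{deft}
\ft_s(\pi_p,\mu_p)=2(1+p^{-1})(1-p^{-4})\,L(1,\pi_p,{\rm Std})\\
\times\Bigl\{1+\mu_p(p)^2p^{-2s}-\frac{\mu_p(p)p^{-s}}{p+1}\tr\bigl(p^{-1}T_p+\eta_p\bigm|\pi_p^{K_0(p)}\bigr)\Bigr\}.
\end{multline}
The following local formula is proved in \S6.

\begin{prop}\label{local}
Let $\pi\in\Pi$, let $\ell\neq0$ be a Bessel functional on $\pi_p$, and let $\cB_p$ be an orthonormal basis of the vectors fixed by the $p$-component of $\bK_0(N)$. For $\Re s>2$,
\[
\sum_{v\in\cB_p}Z_p(b_pv)\overline{\ell(b_p^0v)}=C_p\,L(s+\tfrac12,\pi_p,\mu_p)\,|\ell(b_p^0\xi_p)|^2,
\]
where
\[
C_p=\begin{cases}
1&(p\nmid NM\cM),\\
p^{-4r}\zeta_p(4)&(p^r\parallel\cM,\ r\ge1),\\
p^{r(s-5)}\zeta_p(4)\,\mu_p(2/D)\int_{p^{-r}\Z_p^\times}\psi_p(a)\mu_p(a)\,d^\times a&(p^r\parallel M,\ r\ge1),\\
\mu_p(p)^{-1}p^{s-1}(1+p^{-2})^{-1}\,\ft_s(\pi_p,\mu_p)&(p\mid N).
\end{cases}
\]
\end{prop}

\begin{thm}\label{main}
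Under the assumptions of \S\ref{assume}, the average $\mathbb I^{(s)}(\lambda,N,f_S)$ equals
\begin{align*}
&\frac{|D|^{(3-\kappa)/2}e^{-2\pi\sqrt{|D|}}}{4w_D^2[\bK_0(1):\bK_0(N)]}\;
\cM^{-4}M^{s-6}\zeta_M(1)\zeta_{M\cM}(4)\,\tilde\mu(D)\overline{\tilde\mu(2)G(\tilde\mu)}\;
\frac{N^{s-1}}{\tilde\mu(N)}\prod_{p\mid N}\frac1{1+p^{-2}}\\
&\qquad\times(\sv\mid\sv)^2\sum_{\pi\in\Pi}\widehat{f_S}(\pi_S)\frac{|R(\varphi_\pi^0,E,\Lambda)|^2}{\|\varphi_\pi^0\|^2}\,\widehat L(s+\tfrac12,\pi,\mu)\prod_{p\mid N}\ft_s(\pi_p,\mu_p).
\end{align*}
This holds for $\Re s>2$, and for all $s$ by meromorphic continuation.
\end{thm}
\begin{proof}
Take for $\cB$ a union of bases of the spaces $S_\pi$, each a tensor product of local orthonormal bases. Only $\pi\in\Pi$ contribute. Fix such a $\pi$.

For $\varphi\in S_\pi$, the form $\Phi=\overline{\varphi^\sv}\in\overline\pi$ has a fixed archimedean component. We may therefore view it as a vector of $\bigotimes_{p<\infty}\overline{\pi_p}$. Since $\overline{\pi_p}\cong\pi_p$, the operator $\sr(f_S)$ multiplies it by $\widehat{f_S}(\pi_S)$, and Proposition \ref{local} applies to $\overline{\pi_p}$ and $\overline{\xi_p}$. By (F1) and (F2),
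\[
W(\Phi;b_\R g)=c\prod_{p<\infty}\ell_p(g_pv_p)\qquad\bigl(\Phi=\textstyle\bigotimes v_p,\ g\in\sG(\A_\fin)\bigr)
\]
with a constant $c$ and nonzero Bessel functionals $\ell_p$, almost all taking the value $1$ at $\overline{\xi_p}$. By Lemma \ref{bessel}(ii), $B^\Lambda(\varphi^\sv;b^0)=(-1)^{l_2}\overline{W(\Phi;b^0)}$.

Lemmas \ref{unfold} and \ref{arch} now turn the sum over the basis of $S_\pi$ into a product of the local sums in Proposition \ref{local}. Its value is
\[
\tfrac14|D|^{(3-\kappa)/2}e^{2\pi\sqrt{|D|}}\,\widehat{f_S}(\pi_S)\,\widehat L(s+\tfrac12,\pi,\mu)\,\frac{|(B^\Lambda(\varphi_\pi^0;b^0)\mid\sv)|^2}{\|\varphi_\pi^0\|^2}\prod_pC_p .
\]
In particular this expression continues meromorphically. By \eqref{defR}, the numerator of the fraction is $w_D^{-2}e^{-4\pi\sqrt{|D|}}|R(\varphi_\pi^0,E,\Lambda)|^2(\sv\mid\sv)^2$.

It remains to multiply the constants at $p\mid M$. For an integer $n$ prime to $M$, the product formula gives $\prod_{p\mid M}\psi_p(n/M)\mu_p(n/M)=e^{-2\pi in/M}\tilde\mu(n)^{-1}$. Averaging over $n\in(\Z/M\Z)^\times$, we find that the product of the integrals in the $C_p$ is $M^{-1}\zeta_M(1)\overline{G(\tilde\mu)}$. Also $\prod_{p\mid M}\mu_p(2/D)=\tilde\mu(D)\overline{\tilde\mu(2)}$.
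\end{proof}

\subsection{Comparison with the formula of Kuga and Tsuzuki}\label{compare}
We do not need $\cM$ to be square-free. Otherwise Theorem \ref{main} differs from \cite[Theorem 5.2]{KT} in four respects.

(a) The oldform factor is printed there with $s=0$ in the braces of \eqref{deft}, and with the constant $2(p-1)p^{-5}$. That is our constant divided by $(p+1)^2(p^2+1)$, and it is too small. Indeed, the factor before the braces is $\sum_{v\in\cB_p}|\ell(v)/\ell(\xi_p)|^2$ (see \S\ref{old}), which is at least $1$, whereas the printed value is $O(p^{-4})$ for tempered $\pi_p$. The cause is that the squared norms assigned in \cite[\S6.9]{KT} to the orthogonal components of the unit spherical vector add up to $(p+1)^2(p^2+1)$. The correction changes the oldform bound in \cite[Theorem 5.4]{KT} from $N^{-8}$ to $N^{-4}$, which is still within the final error term $O(N^{-3/2})$ there.

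(b) The factor $\tilde\mu(D)\overline{\tilde\mu(2)G(\tilde\mu)}$ is printed as $\tilde\mu(2D)G(\tilde\mu)$. The two agree when $\tilde\mu$ is real and even.

(c) In \cite{KT} the Bessel period, both in the average and in \eqref{defR}, is taken at $b_\R$. For $\cM=1$ this is our $b^0$. For $\cM>1$ the period at $b_\R$ vanishes, because $\Lambda$ is ramified and $\varphi$ is fixed by $\st(\widehat\fo_E^\times)$. The identity then reads $0=0$, and passing to $b^0$ gives its nontrivial form. For $p\mid\cM$, the element $b_p$ of \cite{KT} lies in $\st(\theta)b_p^0\sZ(\Q_p)\sG(\Z_p)$.

(d) We scaled $\phi_\infty$ and $d\tau$ so that the archimedean constant is the printed one. With the function and measures of \cite{KT} taken literally, the average for $\cM=1$ is ours multiplied by $(-1)^\kappa(2\pi)^2|D|^{m/2}/((2m+1)\,m!^2)$. Also, $\|\varphi_\pi^0\|$ must be the norm of the vector-valued form, since $\cB$ is orthonormal for that norm.

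\section{The local zeta integrals}
We prove Proposition \ref{local}. Write $K=\sG(\Z_p)$, $K^\#=\sG^\#(\Z_p)$ and $\xi=\xi_p$. Let $K_0^\#(p^r)\subset K^\#$ be the subgroup whose lower left entry is divisible by $p^r$.

\subsection{Primes not dividing the level}
Here we may take $\cB_p=\{\xi\}$. If $p\nmid M\cM$, then $f_p=L_p(s+1,\Lambda\mu_E)$ on $K^\#$, and the assertion is (F2).

Let $p^r\parallel M\cM$ with $r\ge1$. Then $f_p|_{K^\#}$ is supported on $K_0^\#(p^r)$. This group is the product of $\sB^\#(\Z_p)$ and the group of lower unipotent matrices $\bar n\equiv1\bmod p^r$. The function $k\mapsto f_p(k)\Psi(kb_p\xi)$ is left invariant under the first factor by \eqref{flaw}. It is right invariant under the second, since $\bar n$ fixes $\phi_p$ and $b_p^{-1}\bar nb_p\in K$. So it is constant on $K_0^\#(p^r)$, and
\[
Z_p(b_p\xi)=\frac{f_p(1)\,\Psi(b_p\xi)}{[K^\#:K_0^\#(p^r)]}
=\frac{p^{-2r}(1-p^{-2})^{-1}}{p^{2r}(1+p^{-2})}\Psi(b_p\xi)=p^{-4r}\zeta_p(4)\Psi(b_p\xi).
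\]
For $p\mid\cM$, apply (F2), whose denominator is now $1$. For $p\mid M$ we have $\ell(\sd(a)b_p\xi)=\psi_p(aD/2)\,\ell(\sd(ap^r)\xi)$. The last factor depends only on $|a|_p$, and $D/2$ is a unit. The Gauss integral of $\psi_p\mu_p$ over $p^j\Z_p^\times$ vanishes unless $j=-r$. Hence, as required,
\[
\Psi(b_p\xi)=p^{r(s-1)}\mu_p(2/D)\,\ell(\xi)\int_{p^{-r}\Z_p^\times}\psi_p(a)\mu_p(a)\,d^\times a .
\]

\subsection{Lagrangian planes}
From now on $p\mid N$. Put $V=\pi_p^{K_0(p)}$, $U=p^{-1}T_p$ and $\eta=\eta_p$. The operator $\eta$ is a unitary involution of $V$, and
\begin{equation}\label{weta}
w\eta=\sd(p),\qquad\sd(p^{-1})w=-p^{-1}\eta .
\end{equation}
Identify $K/K_0(p)$ with the set $\cL$ of the $(p+1)(p^2+1)$ Lagrangian planes in $\F_p^4$. The base point $L_0$ is spanned by the first two coordinate vectors. Each line $x\subset\F_p^4$ lies in $p+1$ of these planes. For $v\in V$ define
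\[
v_{kL_0}=kv\quad(k\in K),\qquad v_x=\sum_{L\supset x}v_L,\qquad \Delta v=\sum_{x\subset L_0}v_x,\qquad Pv=\frac1{\#\cL}\sum_{L\in\cL}v_L .
\]
Thus $\Delta$ is an operator on $V$, and $P$ is the orthogonal projection onto the $K$-fixed vectors.

The stabilizer of $x$ permutes the planes through $x$ transitively, so $\|v_x\|^2=(p+1)(v_x\mid v)$ for $x\subset L_0$. All the $v_x$ are $K$-translates of each other. Therefore
\begin{equation}\label{pos}
(\Delta v\mid v)=\|v_x\|^2\qquad\text{for every line }x.
\end{equation}
In particular $\Delta$ is self-adjoint. Let $Q$ be the orthogonal projection of $V$ onto $\ker\Delta$.

\begin{lem}\label{key}
\begin{itemize}
\item[(i)] $PQ=QP=0$, and $U=\bigl(2Q-1+(p^2+1)P\bigr)\eta$.
\item[(ii)] $\ell(\eta v)=\ell(\eta Qv)$ for all $v\in V$.
\item[(iii)] $Q$ has rank at most one.
\end{itemize}
\end{lem}
\begin{proof}
(i) In $(\Delta v)_x$, the vector $v_{L'}$ occurs once for each chain $x\subset L\supset x'\subset L'$. If $x\not\subset L'$, there is one chain, with $x'=L'\cap x^\perp$ and $L=x+x'$. If $x\subset L'$, there are $p+1$ chains with $x'=x$, and $p$ others with $L=L'$. Hence $(\Delta v)_x=2p\,v_x+\#\cL\cdot Pv$. Summing over $x\subset L_0$ shows that $\Delta^2=2p\Delta$ on $\ker P$. On the image of $P$ we have $\Delta=(p+1)^2$. So $PQ=QP=0$ and
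\begin{equation}\label{Delta}
\Delta=2p(1-Q)+(p^2+1)P .
\end{equation}
The planes $\sn(X)wL_0$, for $X$ modulo $p$, are exactly those transverse to $L_0$. By \eqref{weta},
\[
T_p\eta v=\sum_{L\cap L_0=0}v_L=(\#\cL\cdot P-\Delta+p)v .
\]
Substituting \eqref{Delta} gives (i).

(ii) Let the line $x$ be spanned by $(x_1,x_2)\in\F_p^2\oplus\F_p^2$. Choose a primitive column $z\in\Z_p^2$ with ${}^tzx_2\equiv0\bmod p$. Then $\sn(z\,{}^tz)$ fixes $x$, hence also $v_x$, and so
\[
\ell(\sd(p^{-1})v_x)=\psi_p(-{}^tzTz/p)\,\ell(\sd(p^{-1})v_x).
\]
Since $p$ is inert, the norm ${}^tzTz$ is a unit. Thus $\ell(\sd(p^{-1})v_x)=0$. Summing over $x\subset wL_0$ and using \eqref{weta}, we get $\ell(\eta\Delta v)=0$. The image of $\Delta$ is $\ker Q$, so (ii) follows.

(iii) Having an Iwahori-fixed vector, $\pi_p$ embeds in an unramified principal series \cite[Proposition 2.6]{Ca}. There, $v\in V$ is determined by the function $F(L)=v_L(1)$ on $\cL$, which is invariant under $\sN(\F_p)$. Suppose that $\Delta v=0$ and $F(L_0)=0$. By \eqref{pos}, $\sum_{L\supset x}F(L)=0$ for every $x$.

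For $x\subset L_0$, the $p$ other planes through $x$ form one $\sN(\F_p)$-orbit. So $F$ vanishes on every plane not transverse to $L_0$. The transverse planes also form one orbit, and taking $x$ inside one of them gives $F=0$. Thus $v\mapsto F(L_0)$ is injective on $\ker\Delta$.
\end{proof}

\subsection{The zeta integral at the level}
Put $y=\mu_p(p)p^{-s-1}$, and let $v\in V$. Invariance under $\sN(\Z_p)$ gives $\ell(\sd(p^j)v)=0$ for $j<0$. For $j\ge0$, the definition of $U$ gives $\ell(\sd(p^j)Uv)=p^2\ell(\sd(p^{j+1})v)$. Therefore
\begin{equation}\label{series}
\Psi(v)=\sum_{j\ge0}\ell(U^jv)y^j=\ell(v)+y\Psi(Uv),\qquad \Psi(\sd(p^{\mp1})v)=(p^2y)^{\pm1}\Psi(v),
\end{equation}
the last identity by a change of variable.

On $K^\#$ we have $f_p=L_p(s+1,\Lambda\mu_E)=(1-y^2)^{-1}$. The cosets in $K^\#/K_0^\#(p)$ are represented by $1$ and by $p^2$ elements $n\mat0110$ with $n\in\sN^\#(\Z_p)$. The functional $\Psi$ is invariant under $\sN^\#(\Q_p)$, and $\mat0110\in wK_0(p)$. So \eqref{weta} and \eqref{series} give
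\[
Z_p(\eta v)=\frac{\Psi(\eta v)+p^2\Psi(\sd(p)v)}{(p^2+1)(1-y^2)}=\frac{\Psi^*(v)}{(p^2+1)\,y\,(1-y^2)},\qquad\Psi^*(v):=\Psi(v)+y\Psi(\eta v).
\]
Since $C_p=\ft_s(\pi_p,\mu_p)/((p^2+1)y)$, it remains to prove
\begin{equation}\label{goal}
\sum_{v\in\cB_p}\Psi^*(v)\overline{\ell(v)}=(1-y^2)L(s+\tfrac12,\pi_p,\mu_p)\,\ft_s(\pi_p,\mu_p)\,|\ell(\xi)|^2 .
\end{equation}
The left side does not depend on the orthonormal basis $\cB_p$.

\subsection{Newforms}
If $\pi_p$ is not spherical, then $P=0$. By Lemma \ref{key}, $U=(2Q-1)\eta$ is unitary, $\eta U\eta=U^{-1}$, and $\ell(\eta Uv)=\ell(v)$. So if $Uv=\gamma v$, then $U\eta v=\gamma^{-1}\eta v$ and $\ell(\eta v)=\gamma^{-1}\ell(v)$. By \eqref{series} and (F3),
\[
\Psi^*(v)=\Bigl(\frac1{1-\gamma y}+\frac{\gamma^{-1}y}{1-\gamma^{-1}y}\Bigr)\ell(v)=(1-y^2)L(s+\tfrac12,\pi_p,\mu_p)\,\ell(v).
\]
An orthonormal eigenbasis is $\{\xi\}$ in type VIb and $\{\xi,\eta\xi\}$ in type IIIa. As $|\ell(\eta\xi)|=|\ell(\xi)|$, we obtain \eqref{goal}.

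\subsection{Oldforms}\label{old}
Let $\pi_p$ be spherical. By (F2) we may assume $\ell(\xi)=1$, and then
\begin{equation}\label{sph}
\Psi(\xi)=(1-y^2)L(s+\tfrac12,\pi_p,\mu_p).
\end{equation}
By Lemma \ref{key}, the orthogonal projection $Q'=\eta Q\eta$ has rank at most one and satisfies $\ell\circ Q'=\ell$. Put $v_*=Q'\xi$. Then $\ell(v_*)=1$, and $Q'v=\ell(v)v_*$ for all $v\in V$. Choosing $\cB_p$ to contain $v_*/\|v_*\|$, we get
\begin{equation}\label{one}
\sum_{v\in\cB_p}\Psi^*(v)\overline{\ell(v)}=\Psi^*(v_*)\,\|v_*\|^{-2},\qquad \sum_{v\in\cB_p}|\ell(v)|^2=\|v_*\|^{-2}.
\end{equation}

We need the values $\omega_1$, $\omega_2$ of the spherical function $(g\xi\mid\xi)$ at $\sd(p)$ and at $\diag(p,1,p^{-1},1)$. Each is the usual Hecke eigenvalue divided by the degree of the double coset (see \cite[\S6.1, Theorem 7.5.3]{RS}). With $\xa=\alpha+\alpha^{-1}$ and $\xb=\beta+\beta^{-1}$,
\begin{equation}\label{omega}
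\omega_1=(\eta\xi\mid\xi)=\frac{p^{3/2}(\xa+\xb)}{(p+1)(p^2+1)},\qquad\omega_2=\frac{p^2\xa\xb+p^2-1}{p(p+1)(p^2+1)} .
\end{equation}

\smallskip\noindent\emph{The value $\Psi^*(v_*)$.} Lemma \ref{key}(i) gives
\begin{equation}\label{two}
Uv_*=\eta v_*,\qquad U\xi=2\eta v_*-\eta\xi+(p^2+1)\omega_1\xi .
\end{equation}
By the first relation and \eqref{series}, $\Psi^*(v_*)=1+2y\Psi(\eta v_*)$. Eliminate $2\eta v_*$ with the second relation. Since $1+y\Psi(U\xi)=\Psi(\xi)$ and $\eta\xi=\sd(p^{-1})\xi$, the result is
\begin{equation}\label{value}
\Psi^*(v_*)=\{1+p^2y^2-(p^2+1)\omega_1y\}\,\Psi(\xi).
\end{equation}
To compare this with \eqref{deft}, note that $U+\eta=2\eta Q'+(p^2+1)P\eta$ has trace $2\ell(\eta v_*)+(p^2+1)\omega_1$. By \eqref{two} and $\ell(\eta\xi)=\ell(\eta Q\xi)=0$, this trace equals $\ell(U\xi)$. That is the coefficient of $y$ in \eqref{sph}, namely $p^{1/2}(\xa+\xb)$. By \eqref{omega}, the braces in \eqref{value} and \eqref{deft} therefore agree.

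\smallskip\noindent\emph{The norm of $v_*$.} The $p(p+1)$ planes meeting $L_0$ in a line form one $K_0(p)$-orbit. It contains $s_2L_0$, where $s_2$ acts by $\mat01{-1}0$ on the first and third coordinates. As $\sd(p)s_2\sd(p^{-1})=\diag(p,1,p^{-1},1)s_2$, we have $(\Delta\eta\xi\mid\eta\xi)=(p+1)(1+p\omega_2)$. Now \eqref{Delta} yields
\[
2p\|v_*\|^2=2p\,(Q\eta\xi\mid\eta\xi)=p-1+(p^2+1)\omega_1^2-p(p+1)\omega_2 .
\]
Inserting \eqref{omega}, we find
\begin{align*}
2(p+1)^2(p^2+1)\|v_*\|^2&=(p^2-1)^2+p^2(\xa+\xb)^2-p(p+1)^2\xa\xb\\
&=\prod_{\pm,\pm}(p-\alpha^{\pm1}\beta^{\pm1})=\frac{p^5}{(p-1)L(1,\pi_p,{\rm Std})}.
\end{align*}
The second equality holds because $\alpha\beta+(\alpha\beta)^{-1}$ and $\alpha/\beta+\beta/\alpha$ have sum $\xa\xb$ and product $\xa^2+\xb^2-4$. Since $v_*\ne0$, the $L$-value is finite, and
\[
\|v_*\|^{-2}=2(1+p^{-1})(1-p^{-4})L(1,\pi_p,{\rm Std}).
\]
Together with \eqref{sph}, \eqref{one} and \eqref{value}, this proves \eqref{goal}. The proofs of Proposition \ref{local} and Theorem \ref{main} are complete.\qed

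\end{document}
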